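# A proof without iteration of the Cupini–Marcellini boundedness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cupini and Marcellini proved by De Giorgi iteration that finite-energy weak solutions of a general class of Dirichlet problems are bounded, even when the lower-order terms have critical growth. We give a one-page proof that uses no iteration, no higher integrability and no rearrangements. The function
$$Y(t)=\int_\Omega |u|^{p^*-1}\,(t|u|-1)_+\,dx$$
satisfies $Y\le Ct\,(Y')^{1+\varepsilon}$ near $t=0$, and one integration shows that $u$ is bounded. The same inequality gives their subcritical $L^\infty$ estimate, with an exponent that is never larger than theirs and is sometimes smaller.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be any bounded open set. Let $1<p\le n$, $n/p<s<\infty$ and $s'=s/(s-1)$. If $p<n$, put $q=p^*=np/(n-p)$. If $p=n$, let $q$ be any finite number larger than $ps'$. In both cases
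$$\varepsilon:=\frac1{ps'}-\frac1q>0,$$
and the Sobolev inequality $\|v\|_q\le C\|Dv\|_p$ holds for $v\in W^{1,p}_0(\Omega)$.

We consider the Dirichlet problem
$$\operatorname{div}a(x,u,Du)=b(x,u,Du)\quad\text{in }\Omega,\qquad u=u_0\quad\text{on }\partial\Omega .$$
The maps $a$, $b$ and an energy density $f$ are Carathéodory maps on $\Omega\times\mathbb R\times\mathbb R^n$. We assume that $f(\cdot,0,0)\in L^1(\Omega)$ and that, for some $\lambda,\Lambda>0$ and $0\le g\in L^s(\Omega)$,
$$f(x,z,\xi)\ge\lambda|\xi|^p,\qquad f(x,y,\xi)\le\Lambda f(x,z,\xi)\quad\text{if }|y|\le|z|,\tag{F}$$
$$a(x,z,\xi)\cdot\xi\ \ge\ \lambda f(x,z,\xi)-\Lambda|z|^q-g(x),\tag{A}$$
$$\operatorname{sgn}(z)\,b(x,z,\xi)\ \ge\ -\Lambda\big(f(x,z,\xi)^{1-1/q}+|z|^{q-1}\big)-g(x).\tag{B}$$

Following [CM], put
$$W^{1,F}=\Big\{v\in W^{1,1}(\Omega):\int_\Omega f(x,v,Dv)\,dx<\infty\Big\},\qquad W^{1,F}_0=W^{1,F}\cap W_0^{1,p}(\Omega).$$
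A *weak solution with finite energy* is a function $u\in W^{1,F}$ such that $u-u_0\in W_0^{1,F}$ and
$$\int_\Omega\big(a(x,u,Du)\cdot D\varphi+b(x,u,Du)\,\varphi\big)\,dx=0\qquad\text{for all }\varphi\in W_0^{1,F}.\tag{1}$$

**Theorem 1.** *Assume (F), (A), (B), and let $u_0\in L^\infty(\Omega)\cap W^{1,F}$. Then every weak solution with finite energy belongs to $L^\infty(\Omega)$.*

This contains the main theorem of Cupini and Marcellini [CM, Theorem 2.1], with all its critical exponents. Section 4 recalls their hypotheses and checks that they imply ours.

## 2. Earlier proofs, and what is new

The difficulty is the critical growth in (A) and (B). I know of three ways in which it has been handled, for this problem or for related ones.

1. **De Giorgi iteration.** The proof in [CM] derives a four-term Caccioppoli inequality and applies it along a dyadic sequence of levels. This gives a nonlinear recursion for the energies, and a lemma on fast geometric convergence finishes the argument. A second iteration, on a different sequence, is sketched for the subcritical estimate [CM, Theorem 2.2]. De Giorgi iteration is also used for critical variable-exponent and double phase problems in [HKWZ, HW, HKW].

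2. **Higher integrability first.** One first proves that $u$ is integrable to a power above $p^*$, in the manner of Brezis and Kato [BK] or through reverse Hölder inequalities. One then applies Moser iteration [MW], a Stampacchia-type lemma [BCV], or trace inequalities and the Hartman–Stampacchia lemma [BRST].

3. **Isoperimetric methods.** Barletta, Cianchi and Marino [BCM], building on work of Talenti and Cianchi, treat critical Orlicz growth without iteration. They obtain a differential inequality for the distribution function from sharp Orlicz–Sobolev embeddings, the coarea formula and isoperimetric inequalities.

The proof below uses the usual truncated test function, the inequalities of Young, Hölder and Sobolev, and one integration in one variable. It needs no auxiliary lemma on sequences or level sets.

Integrating a differential inequality for a truncated integral is a classical idea; see Hartman and Stampacchia [HS] and Ladyzhenskaya and Ural'tseva [LU, Chapter II, Lemma 5.1]. Their lemma does not apply directly at critical growth. For $-\Delta_pu=|u|^{q-2}u$ with $p<n$, the usual computation gives
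$$\int_\Omega(|u|-k)_+\,dx\le C\,k^{1+q/n}\,\big|\{|u|>k\}\big|^{1+1/n}$$
for large $k$, while the lemma needs the power of $k$ to be at most $1+1/n$. In [BRST] the lemma is applied with a measure depending on $u$, but only after higher integrability is known.

**The new step is to truncate $1/|u|$ and integrate against the measure $|u|^q\,dx$.** The critical term $\int_{\{|u|>k\}}|u|^q\,dx$ is then exactly the derivative of the truncated integral, so it does not have to be split, absorbed or improved. I have not found this argument in the literature. It also gives a sharper form of [CM, Theorem 2.2], stated as Theorem 2 below.

## 3. Proof of Theorem 1

Constants $C$ depend only on the *data* $n,p,q,s,\lambda,\Lambda,\|g\|_s,|\Omega|$. For $k\ge k_0:=\max\{1,\|u_0\|_\infty\}$ put
$$A_k=\{|u|>k\},\qquad \varphi_k=\operatorname{sgn}(u)\,(|u|-k)_+,\qquad m(k)=\int_{A_k}|u|^q\,dx .$$
Since $u-u_0\in W_0^{1,p}(\Omega)$ and $u_0$ is bounded, $u\in L^q(\Omega)$. Hence $m(k)$ decreases to $0$ as $k\to\infty$.

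**Step 1: test the equation.** As usual, $\varphi_k\in W_0^{1,p}(\Omega)$ and $D\varphi_k=\mathbf 1_{A_k}Du$. (For the boundary condition, take $\psi_j\in C_c^\infty(\Omega)$ tending to $u-u_0$ in $W^{1,p}$. The same truncations of $u_0+\psi_j$ have compact support, are bounded in $W^{1,p}$, and tend to $\varphi_k$ in $L^p$.) By (F),
$$f(x,\varphi_k,D\varphi_k)\le\Lambda f(x,u,Du)+f(x,0,0),$$
so $\varphi_k$ is admissible in (1).

Write $a,b,f$ for their values at $(x,u,Du)$. On $A_k$ we have $|\varphi_k|\le|u|$ and $1\le|u|$. There, (A), (B) and Young's inequality give
$$a\cdot D\varphi_k+b\,\varphi_k\ \ge\ \lambda f-\Lambda f^{1-1/q}|u|-2\Lambda|u|^q-2g|u|\ \ge\ \frac\lambda2 f-C\big(|u|^q+g|u|\big).$$
By (1), the left side has integral zero over $A_k$. Sobolev's inequality and (F) therefore give
$$\|\varphi_k\|_q^p\le C\int_{A_k}f\,dx\le C\int_{A_k}\big(|u|^q+g|u|\big)\,dx.\tag{2}$$
Since $|u|^{s'}\le|u|^q$ on $A_k$, Hölder's inequality bounds the last integral by $m(k)+\|g\|_s\,m(k)^{1/s'}$. So there is a constant $B>0$, depending only on the data, such that
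$$\|\varphi_k\|_q\le B\,m(k)^{\frac1q+\varepsilon}\qquad\text{whenever }m(k)\le1.\tag{3}$$

**Step 2: integrate in $t=1/k$.** For $0<t\le 1/k_0$, Fubini's theorem gives
$$Y(t):=\int_0^t m(1/\tau)\,d\tau=\int_{A_{1/t}}|u|^q\Big(t-\frac1{|u|}\Big)dx=t\int_{A_{1/t}}|u|^{q-1}\,|\varphi_{1/t}|\,dx .$$
The function $Y$ is Lipschitz, and $Y'(t)=m(1/t)$ almost everywhere. By Hölder's inequality and (3), for almost every small $t$,
$$Y(t)\le t\,m(1/t)^{1-\frac1q}\,\|\varphi_{1/t}\|_q\le B\,t\,Y'(t)^{1+\varepsilon}.$$
With $\delta=\varepsilon/(1+\varepsilon)$, this says that
$$(Y^\delta)'\ge B^{\delta-1}\,(t^\delta)'\qquad\text{where }Y>0.\tag{4}$$

Suppose that $u$ is unbounded. Then $Y(t)>0$ for every $t>0$, and we may integrate (4) from $0$. For all small $t$ we obtain
$$B^{-1/\varepsilon}\le \frac{Y(t)}t\le m(1/t).$$
The right side tends to $0$ as $t\to0$, a contradiction. ∎

## 4. Theorem 1 contains the theorem of Cupini and Marcellini

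In [CM, Theorem 2.1], whose hypotheses are collected at the start of [CM, Section 4], the density $f$ satisfies (F) and $f(\cdot,0,0)\in L^1$. In addition, it is convex and differentiable in $\xi$, and for some $M\ge\mu>1$,
$$\mu f(x,z,\xi)\le f(x,z,2\xi)\le Mf(x,z,\xi).\tag{5}$$
The coefficients satisfy
$$c_1D_\xi f\cdot\xi-c_2|z|^q-b_1\ \le\ a\cdot\xi\ \le\ c_3D_\xi f\cdot\xi+c_4|z|^q+b_2,\tag{6}$$
$$\operatorname{sgn}(z)\,b\ge-c_7\big(f^{1-\frac1q}+|\xi|^{p(1-\frac1q)}+|z|^{q-1}\big)-b_3,\qquad z\,b\le c_8(f+|z|^q)+b_4.\tag{7}$$
Here $c_1>0$, $b_2,b_4\in L^1$, and $b_1\in L^{s_1}$, $b_3\in L^{s_3}$ with $s_1,s_3>n/p$. In place of (7) one may assume
$$|b|\le c_9\big(f^{1-\frac1q}+|z|^{q-1}\big)+b_3.\tag{8}$$

**Deduction.** Take $g=|b_1|+|b_3|$ and a finite $s$ with $n/p<s\le\min\{s_1,s_3\}$. Putting $\xi=0$ in (5) gives $f(x,z,0)=0$. Convexity then gives $D_\xi f\cdot\xi\ge f$, so (6) implies (A). Since $|\xi|^p\le f/\lambda$, each of (7) and (8) implies (B). Thus Theorem 1 applies. ∎

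The following remarks only concern how the statement in [CM] is to be read.

**The range of $p$.** If $p>n$, then $u-u_0\in W_0^{1,p}\subset L^\infty$ and there is nothing to prove. If $p=n$, the exponent $p^*$ in [CM] is arbitrary. Increasing $q$ preserves (A) and (B) after a constant is added to $g$, so requiring $q>ps'$ loses nothing.

**The upper bounds.** We used (1) only for $\varphi=\varphi_k$. The upper bounds in (5)–(7) serve only to make both terms of (1) absolutely integrable for these test functions. They do so because $D_\xi f\cdot\xi\le f(x,z,2\xi)\le Mf$, and $b\varphi_k=(1-k/|u|)\,ub$ on $A_k$. Under (8), use Young's inequality for $|ub|$. Hence the result is unchanged if (1) is required only when both terms are integrable.

**Two exponents.** In two places Section 2 of [CM] is worded more loosely than Section 4, where the theorem is proved. We follow Section 4, as one must.

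- Section 2 writes $s_1>1$, and Section 4 writes $s_1>n/p$. The latter is necessary. Let $p<n$, take an unbounded $u\in W^{1,n}_0(\Omega)$, and set $f=|\xi|^p$, $b=0$ and $a=|\xi|^{p-2}\xi-|Du(x)|^{p-2}Du(x)$. Then $u$ is a solution, and (6) holds with $b_1=b_2=|Du|^p\in L^{n/p}$.

- Section 2 writes the power of $|\xi|$ in (7) as $p+p/n-1$. This equals $p(1-1/q)$ when $p<n$. When $p=n$ it would allow the classical unbounded solution $u=\log\log(e/|x|)$ of $-\Delta_nu=(n-1)|Du|^n$ in the unit ball.

## 5. Estimates from the same inequality

This section is not needed for Theorem 1. Integrating (4) from $1/\|u\|_\infty$ instead of from $0$ gives explicit bounds.

**Theorem 2.** *Let $u$ be as in Theorem 1.*

*(i) There is $\eta_0>0$, depending only on the data, such that $\|u\|_\infty\le2k$ whenever $k\ge k_0$ and $\int_{\{|u|>k\}}|u|^q\,dx\le\eta_0$.*

*(ii) If (A) and (B) hold with $q$ replaced by some $\rho\in[1,q)$, then*
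$$\|u\|_\infty\le\max\Big\{2\|u_0\|_\infty,\ C\,(1+\|u\|_q)^{\gamma}\Big\},\qquad\gamma=\frac{q-p}{q-\rho},$$
*where $C$ depends only on the data and on $\rho$.*

**Proof.** Fix $k\ge k_0$. Let $B>0$ be any number such that
$$\|\varphi_h\|_q\le B\,m(h)^{\frac1q+\varepsilon}\qquad\text{for all }h\ge k.\tag{9}$$
If $\|u\|_\infty>k$, then (4) holds almost everywhere on $(1/\|u\|_\infty,\,1/k)$. Integrating it and using $Y(1/k)\le m(k)/k$, we get
$$1-\big(k/\|u\|_\infty\big)^\delta\le\big(B\,m(k)^\varepsilon\big)^{1-\delta}.$$
With $\eta=(1-2^{-\delta})^{1+\varepsilon}$, it follows that
$$B\,m(k)^\varepsilon\le\eta\quad\Longrightarrow\quad\|u\|_\infty\le2k.\tag{10}$$
Together with (3), this proves (i).

In case (ii), Step 1 gives (2) with $|u|^\rho$ in place of $|u|^q$. So, for $h\ge k$,
$$\|\varphi_h\|_q^p\le C\big(k^{\rho-q}\,m(h)+k^{1-q/s'}\,m(h)^{1/s'}\big).$$
Put $U=1+\|u\|_q$. Since $m\le U^q$, inequality (9) holds with $B^p=C\big(k^{\rho-q}U^{q/s}+k^{1-q/s'}\big)$. Consequently
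$$\big(B\,m(k)^\varepsilon\big)^p\le C\big(k^{\rho-q}\,U^{q-p}+k^{1-q/s'}\,U^{q/s'-p}\big).\tag{11}$$
We have $p<q/s'<q$, and $x\mapsto(x-p)/(x-1)$ is increasing for $x>1$. Hence
$$\frac{q/s'-p}{q/s'-1}\le\frac{q-p}{q-1}\le\gamma .$$
Take $k=\max\{\|u_0\|_\infty,\,LU^\gamma\}$ with $L\ge1$. The right side of (11) is then at most $C(L^{\rho-q}+L^{1-q/s'})$. This is at most $\eta^p$ for a large $L$ depending only on the data and $\rho$. Now (10) gives (ii). ∎

**Comparison with [CM, Theorem 2.2].** In that theorem (see [CM, Section 4.5]), the lower bound in (6) contains a subcritical power $|z|^\theta$. The lower bound in (7) contains subcritical powers $f^\alpha$, $|\xi|^{r-1}$ and $|z|^{\ell-1}$; our $\ell$ is their $s$. With $q$ taken large when $p=n$, as in their proof, subcriticality means that
$$\rho:=\max\Big\{\frac1{1-\alpha},\ \frac p{p-r+1},\ \theta,\ \ell\Big\}<q .$$
After a constant is added to $g$, (A) and (B) hold with this $\rho$ in place of $q$. Their estimate is
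$$\|u\|_\infty\le C\,(1+\|u_0\|_\infty)(1+\|u\|_q)^{\gamma_{\rm CM}},\qquad \gamma_{\rm CM}=\frac{q-p}{q-\max\{\rho,\ q/s_1,\ q/s_3+1\}} .$$
It follows from Theorem 2(ii), because $\gamma\le\gamma_{\rm CM}$. The inequality between the exponents is strict when $\max\{q/s_1,\,q/s_3+1\}>\rho$. For the $p$-Laplacian with a power nonlinearity, the exponent $\gamma$ is already familiar from Moser iteration; see for example [DR].
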